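# Twisted doubles, a stabilizer-to-CSS mapping that multiplies distance, and the limits of doubling

Claude

*Autonomous unpublished manuscript*

## Abstract

The doubling map of Kovalev and Pryadko, extended to subsystem codes by Liu, Tantivasadakarn, and Albert, turns an $[[n,k,r,d]]$ code into a $[[2n,2k,2r,d']]$ CSS code, but it guarantees only $d'\ge d$. The mapping of Bravyi, Terhal, and Leemhuis reaches $2d$ on $4n$ qubits. We show that these extra qubits are asymptotically unnecessary for codes with a sparse stabilizer and growing, sublinear distance. Pairing the sites at random and applying one fixed four-qubit gate to each pair of the double gives $d'\ge(2-o(1))d$ on $2n$ qubits, while generator weights at most triple. Larger gates multiply the distance by any constant, in every prime dimension. For lattice codes, the gates can be geometrically local. Some hypothesis on the input is necessary: we prove that on quantum Hamming codes, doubling is optimal in both length and distance.

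## 1 Introduction and summary of results

Many tools for decoding and fault tolerance are designed for CSS codes. A stabilizer-to-CSS mapping lets one apply these tools to an arbitrary code, at a cost in qudits, distance, and check weight.

Two such mappings are standard. The first passes through Majorana fermion codes [3,4] and uses four times as many qubits. The second is the doubling map [1,2], also called the symplectic double [5]. It uses twice as many qudits and gives $d\le d'\le 2d$ [1, Theorem 1]. Its lower bound is attained, for example by every CSS input, so doubling can halve the relative distance. Liu, Tantivasadakarn, and Albert asked whether the qudit count is tight, and when the distance doubles [1, Section 7].

We remove the loss in relative distance for *sparse* codes. These are the codes that have a low-density parity-check (LDPC) stabilizer and give every single-qudit error a nonzero syndrome. They may be degenerate and may have gauge qudits. In the table, $w$ is the input generator weight, every output has $2k$ logical and $2r$ gauge qudits, and $o(1)$ refers to $d\to\infty$ with $d/n\to0$.

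| Mapping | Input | Qudits | Guaranteed distance | Generator weight |
|---|---|---|---|---|
| Doubling [1,2] | any | $2n$ | $d$ | $2w$ |
| Majorana [3,4] | any, qubits | $4n$ | $2d$ | $\max(2w,4)$ |
| Theorem 1 | sparse, qubits | $2n$ | $(2-o(1))d$ | $3w$ |
| Theorem 1 | sparse, qubits | $2n$ | $(3-o(1))d$ | $6w$ |
| Theorem 1 | sparse, odd $p$ | $2n$ | $(3-o(1))d$ | $4w$ |
| Corollary 1 | sparse, $r=0$ | $(2-\Omega(1))n$ | any constant times $d$ | $O(1)$ |
| Proposition 2 | sparse, $d\ge\ln n$ | $2n$ | $\Omega(md)$, for $m$ up to $\Theta(n/d)$ | $4mw$ |
| Proposition 3 | pure, $p\ge4^{n+1}$ | $2n$ | $2d-1$ | $2w$ |

In Section 2, we fix notation and define sparse codes. In Section 3, we introduce twisted doubles and the small gates that produce them. In Section 4, we prove the main theorem and compare it with earlier work.

In Section 5, we treat lattice codes, gates of growing size, and pure codes over large alphabets. In Section 6, we show that doubling cannot be improved for all codes at once. Together with Corollary 1, this answers the tightness question: the count $2n$ is tight in the worst case, but not for sparse subspace codes of growing, sublinear distance.

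Section 7 lists open questions. The propositions and the corollary are proved in Appendix A.

## 2 Preliminaries

### 2.1 Subsystem stabilizer codes as subspaces

We use the framework of [1]. Let $p$ be prime and $V=\mathbb F_p^n\times\mathbb F_p^n$. A vector $x\in V$ has a component $x_i\in\mathbb F_p^2$ at each of $n$ *sites*. Its support is the set of sites with $x_i\neq0$, and $\operatorname{swt}(x)$ is the size of the support. Its Hamming weight in $\mathbb F_p^{2n}$ is $\operatorname{wt}(x)$. For a set $A$ of sites, $V_A$ is the space of vectors supported in $A$, and $x|_A$ is the projection of $x$ onto $V_A$.

Let $\theta$ be the dot product, let $\Psi(a,b)=(b,-a)$, and let $\omega(x,y)=\theta(\Psi x,y)$. Superscripts $\theta$ and $\omega$ denote orthogonal complements.

A *subsystem stabilizer code* is a subspace $H\le V$, its gauge group. Put $S=H\cap H^\omega$ and $N=H+H^\omega=S^\omega$. The code has parameters $[[n,k,r,d]]$, where

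$$\dim N/H=2k,\qquad \dim H/S=2r,\qquad d=\min\operatorname{swt}(N\setminus H).$$

Then $\dim S=n-k-r$. We assume $k\ge1$ and call the elements of $N\setminus H$ *logical*.

A *subsystem CSS code* is a product $C_X\times C_Z$. By [1, Proposition 2], it has $\dim\,(C_X+C_Z^\theta)/C_X$ logical qudits and $\dim C_X/(C_X\cap C_Z^\theta)$ gauge qudits, and the same formulas hold with $X$ and $Z$ exchanged. Its distance is the least Hamming weight in $(C_X+C_Z^\theta)\setminus C_X$ or $(C_Z+C_X^\theta)\setminus C_Z$.

### 2.2 Sparse codes

**Definition 1.** A code $H$ is *$z$-sparse* if the following hold.

1. There is a graph $\Gamma$ on the sites, of maximum degree at most $z$, such that $S$ is generated by vectors whose supports are cliques of $\Gamma$.
2. $N$ contains no vector of symplectic weight one.

Condition 1 holds whenever the stabilizer generators have bounded weight and each site lies in boundedly many of them. For a subspace code with $d\ge2$, condition 2 excludes only qudits in a fixed product state, which can be deleted.

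The following cluster decomposition is standard [6,7].

**Lemma 1.** Let $H$ be $z$-sparse, and let $x\in N$ have support $W$. For every connected component $A$ of $\Gamma[W]$, we have $x|_A\in N$ and $|A|\ge2$. If $x$ is logical, then some $x|_A$ is logical, and for that component $|A|\ge d$.

*Proof.* The support of a generator $s$ of $S$ is a clique, so it meets at most one component. Hence $\omega(s,x|_A)$ equals $0$ or $\omega(s,x)$, which is also $0$. Thus $x|_A\in N$, and condition 2 gives $|A|\ge2$. If every $x|_A$ lies in $H$, then so does their sum $x$. ∎

## 3 Twisted doubles

The double of $H$ is $\Delta(H)=H\times\Psi(H)$. For $g\in \mathrm{GL}(V)$, define the *twisted double*

$$\Delta_g(H)=gH\times g^{-\mathsf T}\Psi(H).$$

It is the image of $\Delta(H)$ under the unitary $|v\rangle\mapsto|gv\rangle$ on $2n$ qudits. For qubits, this unitary is a CNOT circuit.

**Lemma 2.** If $H$ is an $[[n,k,r,d]]$ code, then $\Delta_g(H)$ is a $[[2n,2k,2r,d']]$ subsystem CSS code, where

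$$d'=\min\{\operatorname{wt}(\varphi x)\;:\;x\in N\setminus H,\ \varphi\in\{g,\ g^{-\mathsf T}\Psi\}\}.\tag{1}$$

*Proof.* Write $C_X=gH$ and $C_Z=g^{-\mathsf T}\Psi H$. Since $\theta(g^{-\mathsf T}\Psi x,gy)=\omega(x,y)$, we have $C_Z^\theta=gH^\omega$ and $C_X^\theta=g^{-\mathsf T}\Psi H^\omega$. Therefore

$$\big(C_X\cap C_Z^\theta\le C_X\le C_X+C_Z^\theta\big)=\big(gS\le gH\le gN\big).$$

The $Z$-type tower is the same with $g^{-\mathsf T}\Psi$ in place of $g$. The formulas of Section 2.1 now give the claim. ∎

We build $g$ from copies of one small matrix.

**Definition 2.** Let $m\ge2$ and $1\le\lambda\le\mu$ be integers with $\mu\ge2$. An *$(m,\lambda,\mu)$ mixer* is a matrix $h\in\mathrm{GL}_{2m}(\mathbb F_p)$, acting on $m$ sites, such that

$$\lambda\le\operatorname{wt}(hy)\le\mu\quad\text{and}\quad\lambda\le\operatorname{wt}(h^{-\mathsf T}y)\le\mu$$

for every nonzero $y$ supported on a single site.

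**Example 1 (Qubits).** Let $J$ be the $4\times4$ all-ones matrix. Over $\mathbb F_2$, the matrix $h=I+J$ is a symmetric involution, so $h^{-\mathsf T}=h$. It sends the single-site Paulis on sites $1,2$ to

$$X_1,Z_1,Y_1\mapsto0111,\ 1011,\ 1100,\qquad X_2,Z_2,Y_2\mapsto1101,\ 1110,\ 0011.$$

It is therefore a $(2,2,3)$ mixer. The matrix $(I+J)\otimes I_2$ copies a single-site vector to the other three of four sites, so it is a $(4,3,6)$ mixer.

**Example 2 (Odd primes).** Let

$$A=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad h=\begin{pmatrix}I&I\\A&-A\end{pmatrix},\qquad\text{so that}\qquad h^{-\mathsf T}=\frac12\begin{pmatrix}I&I\\A/2&-A/2\end{pmatrix}.$$

For $y\ne0$, the vector $(y,Ay)$ has weight at least $3$. Thus $h$ is a $(2,3,4)$ mixer. For $p=3$ all these weights equal $3$, and $h$ is a $(2,3,3)$ mixer.

**Example 3 (Large mixers).** Fix $p$ and $\varepsilon>0$, and take $h$ uniform in $\mathrm{GL}_{2m}(\mathbb F_p)$. For $y\neq0$, each of $hy$ and $h^{-\mathsf T}y$ is a uniform nonzero vector. By Hoeffding's inequality, its weight is within a factor $1\pm\varepsilon$ of $2m(1-1/p)$, except with probability $e^{-\Omega(m)}$. There are only $m(p^2-1)$ nonzero single-site vectors. Hence there are mixers with $\lambda$ arbitrarily large and $\mu/\lambda$ arbitrarily close to $1$.

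A *blocking* divides the sites into ordered blocks of size $m$, leaving fewer than $m$ sites over. Given a mixer $h$ and a blocking, let $g$ act as $h$ on each block and as the identity on the leftover sites.

## 4 Stabilizer-to-CSS mapping

A logical vector gains weight $\lambda$ from each block that it meets in exactly one site. The difficulty is degeneracy. One can add low-weight elements of $H$ to a logical vector so as to place a second site in such a block.

By Lemma 1, each added cluster has at least two sites. A cluster that fills one block should therefore expose a site in another. This compensation fails only when clusters and blocks form cycles, and we show that a random blocking has few cycles.

Let $\Gamma^+$ be the graph $\Gamma$ together with all edges between sites of the same block.

**Lemma 3.** Let $H$ be $z$-sparse. Suppose that $g$ is block diagonal with respect to a partition of the sites into blocks, counting leftover sites as singletons. If $(x,\varphi)$ attains the minimum in Eq. (1), then the support of $x$ is connected in $\Gamma^+$.

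*Proof.* Suppose not, and restrict $x$ to the $\Gamma^+$-components of its support. By Lemma 1 these restrictions lie in $N$, and one of them is logical. They occupy disjoint sets of blocks, so their images under $\varphi$ are nonzero and have disjoint supports. The logical restriction then has an image of smaller weight, a contradiction. ∎

We state the cycle bound in a form that also covers lattice codes. Partition the sites into *cells*. Set aside fewer than $m$ leftover sites in total, so that the number of remaining sites in each cell is a multiple of $m$ and at least $M$. Divide the remaining sites of each cell into ordered blocks, uniformly and independently.

Fix a threshold $0<\tau\le M/(2m)$. Given a set $W$ of sites, call a cell *thin* if it contains at most $\tau$ sites of $W$, and *thick* otherwise. Define:

- $t(W)$, the number of sites of $W$ in thin cells;
- $c(W)$, the number of components of $\Gamma[W]$ that meet a thin cell;
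- $e(W)=\sum_B(|B\cap W|-1)$, summed over the blocks $B$ that meet $W$ and lie in thin cells.

**Lemma 4.** Let $T\ge1$ be an integer, and put

$$\eta=\frac{2\tau}{M},\qquad\gamma=\left\lceil\frac{(z+2m)T\ln2+\ln n}{\ln(1/\eta)}\right\rceil.$$

With probability at least $1-4^{-T}$, every $\Gamma^+$-connected set $W$ with $|W|\le T$ satisfies $e(W)\le c(W)+\gamma$.

*Proof.* A *script* consists of a site $v_0$ and a string of $(z+m-1)T$ bits. Each script directs an exploration that marks sites and reveals blocks.

To *spread* from a site, mark it. Then process each newly marked site once, reading $z$ bits that say which of its $\Gamma$-neighbors to mark. Continue until every marked site has been processed.

The exploration starts by spreading from $v_0$. While some marked site lies in an unopened block, take the least such site and *open* its block, revealing the other $m-1$ members one at a time.

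- If a revealed member is already marked, record a *hit*.
- Otherwise, read one bit that says whether to spread from it.

Halt when no such block remains, or when more than $T$ sites would be marked. At most $T$ blocks are opened, so there are at most $(m-1)T$ reveals, and the script has enough bits.

Call a hit *rare* if its cell contains at most $\tau$ marked sites at that moment. Fix a script and condition on the history before a reveal. By symmetry, the revealed site is uniform among the non-leftover sites of the cell that are not yet assigned to an opened block.

Suppose that the cell has at most $\tau$ marked sites. Then at most $\tau$ of its blocks have been opened. So there are at least $M-m\tau\ge M/2$ candidates, of which at most $\tau$ are marked. Each reveal is thus a rare hit with conditional probability at most $\eta$.

A fixed script therefore records $\gamma$ or more rare hits with probability at most $2^{(m-1)T}\eta^\gamma$. There are $n2^{(z+m-1)T}$ scripts, and

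$$n\,2^{(z+2m-2)T}\eta^\gamma\le4^{-T}.$$

Hence, with the stated probability, every script records fewer than $\gamma$ rare hits.

Assume this event, and let $W$ be $\Gamma^+$-connected with $|W|\le T$. Take a script with $v_0\in W$ whose bits report membership in $W$ truthfully. Each spread marks exactly one component of $\Gamma[W]$. By connectivity, the exploration marks all of $W$ and opens every block that meets $W$.

The number $e(W)$ counts the members of $W$ that are revealed in thin cells. Each of them is either a rare hit or the start of a new component that meets a thin cell. Thus $e(W)\le c(W)+\gamma$. ∎

We now convert this into a weight bound. Let $(x,\varphi)$ attain Eq. (1), and let $W$ be the support of $x$. Every block or leftover site that meets $W$ contributes at least $1$ to $\operatorname{wt}(\varphi x)$, so

$$|W|\le md'.\tag{2}$$

A block that meets $W$ in exactly one site contributes at least $\lambda$, because $\Psi$ acts sitewise. A block that meets $W$ in $j\ge2$ sites satisfies $j\le2(j-1)$. Allowing for the leftover sites, at least $t(W)-2e(W)-m+1$ blocks meet $W$ in exactly one site. Hence

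$$d'\ge\lambda\big(t(W)-2e(W)-m+1\big).\tag{3}$$

**Theorem 1.** Fix an $(m,\lambda,\mu)$ mixer. Let $H$ be a $z$-sparse $[[n,k,r,d]]$ code with $d\le n/(4m\lambda)^2$, and choose the blocking uniformly at random. Then $\Delta_g(H)$ is a $[[2n,2k,2r,d']]$ subsystem CSS code, and with probability at least $1-4^{-d}$,

$$\lambda d\left(1-\frac{4m\lambda(z+2m)}{\ln(n/d)}\right)-\lambda(m+7)\;\le\; d'\;\le\;\mu d.$$

In particular, $d'\ge(\lambda-o(1))d$ for any $z$-sparse family with $d\to\infty$ and $d/n\to0$. Each gauge or stabilizer generator of weight $w$ yields two generators of weight at most $\mu w$.

*Proof.* The qudit counts follow from Lemma 2. Splitting a vector into single-site vectors shows that $\operatorname{wt}(\varphi x)\le\mu\operatorname{swt}(x)$ for both choices of $\varphi$. This gives the bound on generator weights and the bound $d'\le\mu d$.

For the lower bound, condition on the leftover sites and apply Lemma 4 with a single cell. Take

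$$M=m\lfloor n/m\rfloor\ge n/2,\qquad T=\tau=m\lambda d.$$

The hypothesis on $d$ gives $\tau\le M/(2m)$ and $\eta\le4m\lambda d/n\le\sqrt{d/n}$. Put $K=m\lambda(z+2m)$. Since $\ln n\le\ln(n/d)+d$ and $K\ln2+1\le K$, we get

$$\gamma\le3+\frac{2Kd}{\ln(n/d)}.\tag{4}$$

Assume the conclusion of Lemma 4. If $d'\ge\lambda d$, there is nothing to prove. Otherwise Eq. (2) gives $|W|\le T$, so the cell is thin and $t(W)=|W|$. By Lemmas 3 and 4, $e(W)\le c(W)+\gamma$.

By Lemma 1, one component of $\Gamma[W]$ has at least $d$ sites, and every other component has at least two. Hence

$$t(W)\ge d+2\big(c(W)-1\big).$$

Substituting into Eq. (3), the terms $c(W)$ cancel, and

$$d'\ge\lambda(d-2\gamma-m-1).$$

Equation (4) completes the proof. ∎

**Example 4 (Relatives of the five-qubit code).** The five-qubit code is the case $s=1$ of a family of $[[s^2+(s+1)^2,1,0,2s+1]]$ codes with weight-four generators [8]. These codes are $12$-sparse. Doubling guarantees distance $2s+1$. On the same number of qubits, the first mixer of Example 1 gives distance at least $(4-o(1))s$, with generators of weight at most $12$.

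With the mixers of Example 3, distance and generator weight grow by nearly the same factor. The mapping then nearly preserves the ratio $d/w$, whose guaranteed value is halved by doubling. The extra distance can also pay for a shorter code.

**Corollary 1.** Fix $z$ and $\alpha>0$. Consider a family of $z$-sparse codes with $r=0$, $d\to\infty$, and $d/n\to0$. Every sufficiently large member maps to a CSS code with at most $2\big(1-(z+1)^{-2}\big)n$ physical qudits, $2k$ logical qudits, distance at least $\alpha d$, and bounded generator weight.

*Proof.* See Appendix A.1. ∎

Several ingredients of Theorem 1 have earlier sources. Following a code by a random interleaver and a rate-one map is a classical technique [9]. Counting blocks that are met exactly once is the unique-neighbor argument for expander codes [10].

The closest quantum construction is that of Zhang [11], who applies a pair $(g,g^{-\mathsf T})$ built from random permutations and accumulators to a specific outer CSS code. Those maps are dense and do not preserve check weight. Random Clifford circuits of polylogarithmic depth also give good codes [12], again without bounded check weight.

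Distance amplification for general LDPC codes has been obtained by expander-based concatenation [13] and by tensor products [14]. Both methods add qudits. Theorem 1 applies to an arbitrary sparse input, adds no qudits to its double, and uses one layer of a fixed gate.

Theorem 1 is asymptotic, and its error term decays only logarithmically in $n/d$. We claim no gain at small block lengths. Good CSS LDPC codes are already known [15], so the content of the theorem is the mapping of a given code, not the existence of codes with these parameters.

## 5 Extensions of the mapping

### 5.1 Lattice codes

A uniformly random blocking joins distant sites. For lattice codes, it suffices to randomize inside boxes of constant size. Let the sites form a box or torus of side $L$ in $D$ dimensions, with the $\ell_\infty$ metric.

**Proposition 1.** Fix an $(m,\lambda,\mu)$ mixer, $D$, $\rho$, and $\delta>0$. There is a constant $R$ such that the following holds for all sufficiently large $n=L^D$. Suppose that $H$ and $S$ are each generated by vectors whose supports have diameter at most $\rho$, that $N$ has no vector of symplectic weight one, and that $d\ge\ln n$. Then some blocking with blocks of diameter less than $2R$ gives

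$$d'\ge(\lambda-\delta)d.$$

The generators of $\Delta_g(H)$ have diameter at most $\rho+4R$, and their weights grow by a factor of at most $\mu$.

*Proof.* See Appendix A.2. ∎

### 5.2 Blocks of growing size

Larger blocks raise the distance by any factor, until it becomes linear in $n$.

**Proposition 2.** For every $z$ there are constants $\kappa,\varepsilon>0$ and $m_0$ with the following property. Let $H$ be $z$-sparse with $d\ge\ln n$, and let $m$ be an integer with $m_0\le m\le\varepsilon n/d$. Then some $g$ that is block diagonal on blocks of fewer than $2m$ sites gives

$$\kappa md\le d'\le4md.$$

Generator weights grow by a factor of at most $4m$.

*Proof.* See Appendix A.3. ∎

### 5.3 Pure codes over large alphabets

Call $H$ *pure* if $N$ has no nonzero vector of symplectic weight less than $d$. For pure codes over large alphabets, single-site gates suffice and sparsity is not needed.

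**Proposition 3.** Let $H$ be a pure $[[n,k,r,d]]$ code. There is a single-site Clifford deformation $g\in\mathrm{SL}_2(\mathbb F_p)^n$ such that the ordinary double $\Delta(gH)$ has distance

$$d'\ge2d-\left\lceil\frac{2n+2}{\log_2p}\right\rceil.$$

In particular, $d'\ge2d-1$ when $p\ge4^{n+1}$.

*Proof.* See Appendix A.4. ∎

Propositions 2 and 3 use independent random inner maps, in the manner of Thommesen [16] and Ouyang [17].

Single-site gates cannot replace the mixers of Theorem 1 for qubits. Suppose that $X^v$, $Y^v$, and $Z^v$ are all logical and of weight $d$, as in a triangular color code. Any single-site $g$ sends these three vectors to vectors of total weight $4d$, so $d'\le4d/3$.

## 6 Limits of stabilizer-to-CSS mappings

The next result applies to every subsystem CSS code, however it is constructed.

**Proposition 4.** Let $p=2$.

1. For $j\ge3$, consider the $[[n,k,0,3]]$ quantum Hamming code [18], with $n=(4^j-1)/3$ and $k=n-2j$. Every subsystem CSS code with $2k$ logical qubits and distance at least $3$ has at least $2n$ physical qubits. If it has exactly $2n$, its distance is exactly $3$.
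2. Consider the $[[n,1,r,d]]$ Bacon–Shor code [19], with $n=d^2$ and $r=(d-1)^2$. Every $[[2n,2,2r,d']]$ subsystem CSS code has $d'\le4d/3$.

*Proof.* See Appendix A.5. ∎

Part 1 shows that a mapping with $2k$ logical qubits, valid for all codes, cannot improve on either the length $2n$ or the distance $d$ of doubling without worsening the other. Part 2 shows that Theorem 1 needs sparsity of the stabilizer. Sparsity of the gauge group is not enough.

## 7 Conclusion

Doubling is optimal in the worst case, but far from optimal for sparse codes of growing, sublinear distance. For these codes, one layer of fixed gates restores the relative distance or multiplies it by any constant, with no further qudits. Several questions remain.

1. Can the blocking in Theorem 1 be chosen by an efficient deterministic algorithm?
2. Can distance $(2-o(1))d$ be reached on $2n$ qubits with generator weight $2w$?
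3. The codes in part 1 of Proposition 4 have distance $3$. Is doubling also optimal in the worst case when $d$ is large?
4. Can the length in Corollary 1 be lowered to $n+o(n)$ if only $k$ logical qudits are required?
5. Does the gain in distance survive noisy syndrome extraction, and can an efficient decoder attain it?

## Appendix A: Proofs of the propositions and the corollary

### A.1 Proof of Corollary 1

Put $w=z+1$, which bounds the weight of the stabilizer generators. Choose a maximal family of generators with disjoint supports, and let $\nu$ be its size. By condition 2 of Definition 1, every site lies in some generator. By maximality, every site is then equal or adjacent to a site of a chosen support. Hence $\nu\ge n/w^2$. Also $\nu\le n/2$, since each support has at least two sites.

On each chosen support, apply a symplectic map that sends the generator to a single-site vector. The resulting code has the same $k$ and has distance between $d/w$ and $wd$. Its generators are supported on cliques of the graph that joins sites at $\Gamma$-distance at most $3$. At least $\nu$ of its sites carry a weight-one stabilizer.

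Delete every site that carries a weight-one stabilizer. These sites are in a product state, so $k$ and the distance do not change. No weight-one stabilizer remains. Once $d>w$, condition 2 therefore holds again.

Append Bell pairs until the length is $n-\nu$ or $n-\nu-1$. The resulting family is $w^3$-sparse, and its distance is growing and sublinear. Apply Theorem 1 with a mixer from Example 3 that has $\lambda>\alpha w$. ∎

### A.2 Proof of Proposition 1

We first recall the cleaning lemma [20], in its form for subsystem codes.

*Claim.* If $|A|<d$ and $y\in N$, then some $u\in H$ satisfies $u|_A=y|_A$.

Inside $V_A$, the $\omega$-complement of $H|_A$ is $H^\omega\cap V_A$. Since $|A|<d$, this space lies in $H$, and hence in $S$. It is therefore orthogonal to $y|_A$. Thus $y|_A\in H|_A$, which proves the claim.

**Cells.** Let $\Gamma$ join sites at distance at most $\rho$, so that $H$ is $z$-sparse with $z=(2\rho+1)^D$. Let $R$ be a large multiple of $m$. Cut each axis into intervals of length $R$, except for a last interval of length in $[R,2R)$. The cells are the products of these intervals.

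Every cell except possibly one has size divisible by $m$. Take the leftover sites from the exceptional cell. Apply Lemma 4 with

$$M=R^D,\qquad\tau=R^{D-1/2},\qquad T=m\lambda d,$$

and fix a blocking that satisfies its conclusion. Here $\eta=2R^{-1/2}$. Take $n$ large enough that $d>(2R)^D$.

The *rim* of a cell consists of its sites within distance $\rho$ of the outside of the cell. The other sites form its *core*. A rim has at most $\sigma=2D\rho(2R)^{D-1}$ sites.

**Counting components.** Suppose that $d'<\lambda d$. Let $(x,\varphi)$ attain Eq. (1), and let $W$ be the support of $x$. By Eq. (2), $|W|\le T$. The number $b$ of thick cells is therefore at most $T/\tau$.

Let $a$ be the number of components of $\Gamma[W]$ that meet no thick cell. Any other component that meets a thin cell contains a rim site of a thick cell. Hence

$$c(W)\le a+\sigma b.\tag{5}$$

We next show that

$$t(W)\ge d+2(a-1)-\sigma b.\tag{6}$$

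If the restriction of $x$ to one of the $a$ components is logical, this follows from Lemma 1. Otherwise, subtract those $a$ restrictions from $x$. The result is a logical vector $y$ with at most $t(W)-2a$ sites in thin cells.

For each thick cell, the claim gives $u\in H$ that agrees with $y$ on the core. Expand $u$ in the local generators, and discard those that miss the core. The remaining sum still agrees with $y$ on the core, and it is supported inside the cell.

Subtracting these sums from $y$ gives a logical vector. It equals $y$ on the thin cells and vanishes on the cores of the thick cells. Thus $d\le t(W)-2a+\sigma b$, which implies Eq. (6).

**Conclusion.** Combining Lemmas 3 and 4 with Eqs. (3), (5), and (6) gives

$$d'\ge\lambda(d-3\sigma b-2\gamma-m-1).$$

Here $\sigma b\le\sigma T/\tau=O(d/\sqrt R)$. Since $\ln n\le d$, we also have $\gamma\le1+O(d/\ln R)$. The implied constants depend only on $D,\rho,m,\lambda$. Choosing first $R$ and then $n$ large gives $d'\ge(\lambda-\delta)d$.

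Each new generator is supported in the blocks and leftover sites met by an old one, which gives the diameter bound. The weight bound is as in Theorem 1. ∎

### A.3 Proof of Proposition 2

**Choosing the blocks.** Partition the sites uniformly at random into blocks of prescribed sizes in $[m,2m)$. The spreading procedure of Lemma 4 shows that there are at most $n2^{zd}$ connected sets of $d$ sites in $\Gamma$.

Fix one such set, and reveal the blocks of its sites in turn. Each site falls in an already used block with conditional probability at most $2md/(n-d)\le4\varepsilon$. The set therefore meets at most $d/2$ blocks with probability at most $2^d(4\varepsilon)^{d/2}$.

Since $n\le e^d$, the union bound is at most $(2^{z+2}e\sqrt\varepsilon)^d$, which is less than $1$ for small $\varepsilon$. Fix a partition in which every connected set of $d$ sites meets more than $d/2$ blocks. By Lemma 1, every logical vector then meets more than $d/2$ blocks.

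**Counting vectors.** Put $\beta=1/(z+1)$. Any set $A$ of sites contains a $\Gamma$-independent set of size at least $\beta|A|$. By Lemma 1, that subset supports no nonzero vector of $N$. Hence

$$\dim(N\cap V_A)\le2(1-\beta)|A|.$$

Choose $\kappa\in(0,1/2)$ with $h_2(\kappa)+\kappa\le\beta/2$, where $h_2$ is the binary entropy. Then $V_A$ has at most $p^{\beta|A|}$ vectors of Hamming weight at most $2\kappa|A|$.

**Choosing the gates.** On each block, let $g$ be an independent uniform invertible matrix. Let $A$ be a union of $t$ blocks, and let $x\in V_A$ be nonzero on each of them. For either $\varphi$, the vector $\varphi x$ takes any given value with probability at most $2^tp^{-2|A|}$.

Call $A$ *bad* if some such $x\in N$ has $\operatorname{wt}(\varphi x)\le2\kappa|A|$ for some $\varphi$. The probability that $A$ is bad is at most

$$2\cdot p^{2(1-\beta)|A|}\cdot p^{\beta|A|}\cdot2^tp^{-2|A|}\le2^{t+1-\beta mt}.$$

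Call two blocks adjacent if an edge of $\Gamma$ joins them. This graph has degree at most $2mz$. A graph of degree at most $q$ has at most $(eq)^{t-1}$ connected $t$-sets through a given vertex [21]. So there are at most $n(2emz)^t$ connected sets of $t$ blocks.

For $t>d/2$ we have $n\le e^{2t}$. The probability that some connected set of more than $d/2$ blocks is bad is thus at most

$$2\sum_{t\ge1}\big(4e^3mz\,2^{-\beta m}\big)^t,$$

which is less than $1$ for $m\ge m_0$.

Fix $g$ with no such bad set. By Lemma 3, a minimizer of Eq. (1) occupies a connected set of $t>d/2$ blocks. Hence $d'>2\kappa mt>\kappa md$. The upper bounds hold because each block carries fewer than $4m$ qudits. ∎

### A.4 Proof of Proposition 3

For $g\in\mathrm{SL}_2(\mathbb F_p)^n$ we have $g^{-\mathsf T}\Psi=\Psi g$. Thus $\Delta(gH)=\Delta_g(H)$, and its distance is $\min\operatorname{wt}(g(N\setminus H))$.

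Choose the $g_i$ uniformly and independently. Put $j=\lceil(2n+2)/\log_2p\rceil$ and $E=2d-1-j$. A logical vector $x$ with $\operatorname{wt}(gx)\le E$ must have a support of some size $t$ with $d\le t\le E$.

Fix a set $W$ of $t$ sites. By purity, the projection of $N\cap V_W$ onto any $t-d+1$ sites of $W$ is injective. So $N\cap V_W$ contains at most $2p^{2t-2d+1}$ lines.

Let $x$ have support exactly $W$. Each $g_ix_i$ with $i\in W$ has weight one with probability $2/(p+1)$, independently, and has weight two otherwise. The event $\operatorname{wt}(gx)\le E$ requires at least $2t-E$ sites of weight one. Its probability is at most

$$\binom{t}{2t-E}\left(\frac2p\right)^{2t-E}\le3^tp^{E-2t}.$$

Summing over lines and supports, the probability that $d'\le E$ is at most

$$2p^{-j}\sum_t\binom nt3^t\le2\cdot4^np^{-j}\le\tfrac12.$$

Some $g$ therefore has $d'\ge E+1=2d-j$. ∎

### A.5 Proof of Proposition 4

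Let $C_X\times C_Z$ be an $[[n',k',r',d']]$ subsystem CSS code. Its two stabilizer spaces have dimensions summing to $n'-k'-r'$. By symmetry, we may assume that

$$s:=\dim(C_Z\cap C_X^\theta)\le\tfrac12(n'-k'-r').$$

The space $C_X+C_Z^\theta$ has codimension $s$, so $C_X$ has codimension $s+k'$. Choose $s+k'$ standard basis vectors that span a complement $U$ of $C_X$. Then $U\cap(C_X+C_Z^\theta)$ has dimension $k'$ and meets $C_X$ only in $0$. It is therefore a classical $[k'+s,k',\ge d']$ code.

**Part 1.** Here $k'=\frac23(4^j-1)-4j$. The classical Hamming bound gives $2^s-s\ge k'+1$, and the left side is nondecreasing in $s$. If $s\le2j-1$, we obtain $4^j/6\le2j+2/3$, which is false for $j\ge3$. Hence $s\ge2j$, and

$$n'\ge k'+4j=2n.$$

If $n'=2n$, then $s=2j$. If moreover $d'\ge4$, puncturing the classical code gives a $[k'+2j-1,k',\ge3]$ code, which we have just excluded.

**Part 2.** Here $k'=2$ and $s\le n-1-r=2d-2$. The classical code thus has length at most $2d$ and three nonzero words. Each coordinate is nonzero in at most two of these words, so $3d'\le4d$. ∎
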